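\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\zg}{\mathbf{Z}(G)}
\newcommand{\zzg}{\mathbf{Z}_2(G)}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ol}{\overline}

\begin{document}
\title{ON THE INDEX OF THE SECOND CENTRE\\ OF A FINITE GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group in which $G'/(G'\cap\zg)$ has order $n$ and
rank $r$. We show by a short induction that $|G:\zzg|\leq n^{r+1}$.
This one inequality contains both the bound $|G'|^{2\rk(G')}$ and the
bound $n^{4r}$ with which Podoski and Szegedy answered two questions of
Pyber. In particular, $|H:\ZZ(H)|\leq |H'|^{\rk(H')+1}$ for every
finite capable group $H$.
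\end{abstract}\bigskip

\section{Introduction}

For a finite group $G$ we write $\zg$ for its centre, $\zzg$ for its
second centre and $\rk(G)$ for its rank, the least $r$ such that all
subgroups of $G$ are $r$-generated. The rank does not increase on
passing to a subgroup or a quotient. Throughout the paper
$$n=|G':G'\cap\zg|$$
is the order of the derived subgroup of $G/\zg$.

A classical theorem of P.~Hall (see \cite[14.5.3]{rob}) bounds
$|G:\zzg|$ by a function of $|G'|$. I.~M.~Isaacs \cite{isa} showed that
a function of $n$ is enough, and K.~Podoski and B.~Szegedy \cite{cap}
gave the explicit function $n^{2\log_2n}$. L.~Pyber asked whether the
logarithm in such bounds can be traded for a multiple of the rank.
Podoski and Szegedy \cite[Theorems 2 and 3]{ps} settled this by proving
\begin{equation}\label{old}
|G:\zzg|\leq |G'|^{2\rk(G')}
\quad\text{and}\quad
|G:\zzg|\leq n^{4\rk(G'/(G'\cap\zg))}.
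\end{equation}
Our aim is to give a simpler proof of these two inequalities. It turns
out that both follow from a single, sharper statement.

\begin{thm}\label{main}
Let $G$ be a finite group with $\rk(G'/(G'\cap\zg))\leq r$. Then
$$|G:\zzg|\leq |G':G'\cap\zg|^{r+1}.$$
\end{thm}

Since $r+1\leq 2r$ for $r\geq1$, and $n=1$ for $r=0$, the second
inequality in \eqref{old} follows. So does the first, by way of the
next corollary.

\begin{cor}\label{der}
Every finite group $G$ satisfies $|G:\zzg|\leq |G'|^{\rk(G')+1}$.
\end{cor}

The groups of the form $G/\zg$ are called capable. For them
Theorem~\ref{main} reads as follows.

\begin{cor}\label{capable}
Every finite capable group $H$ satisfies
$|H:\ZZ(H)|\leq |H'|^{\rk(H')+1}$.
\end{cor}

When $H'$ is cyclic this is the bound $|H:\ZZ(H)|\leq|H'|^2$, proved in
\cite{isa} under an extra hypothesis and in \cite{cap} in general. The
dihedral group of order $8$ attains it. We do not claim that the
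exponent $r+1$ is optimal for $r\geq2$. For capable groups of prime
exponent with $\ZZ(H)=H'$, a better bound is due to H.~Heineken and
D.~Nikolova \cite{hn}.

The proof of \eqref{old} in \cite{ps} splits two nilpotent normal
subgroups of $G$ into their Sylow subgroups. For each prime it selects
a few elements of $G$ and estimates their common centralizer modulo the
centre. One selection uses the socle of an Abelian group, and the other
uses coprime action and the Burnside basis theorem. We instead factor
out a central subgroup $L$ of prime order and use induction. What has
to be estimated is then the difference between the second centres of
$G$ and $G/L$. Because $L$ has prime order, this comes down to counting
linear maps, and neither the Sylow decomposition nor the selection of
elements is needed.

Two ingredients are taken from earlier work. The first is the use of
the centralizer of $G'$ as an intermediate subgroup, in combination
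with the Three Subgroup Lemma. This goes back to Hall and is basic in
\cite{cap,ps}. The second is the case $\zg=1$, where the induction
stops. The bound in that case is \cite[Theorem 6]{ps}, and it also
follows from results of E.~Schenkman \cite{sch} and of C.~Casolo,
U.~Dardano and S.~Rinauro \cite{cdr}. We prove it directly in
Lemma~\ref{triv}, by the standard device of a nilpotent supplement.

\section{Proof of the results}

We put $[x,y]=x^{-1}y^{-1}xy$ and $[A,B,C]=[[A,B],C]$. The Three
Subgroup Lemma \cite[5.1.10]{rob} states that a normal subgroup which
contains two of $[A,B,C]$, $[B,C,A]$, $[C,A,B]$ contains the third. In
particular $\zzg$ centralizes $G'$ in any group $G$. We also use the
fact that there are at most $|W|^d$ homomorphisms from a $d$-generated
group to a finite group $W$.

\begin{lem}\label{pair}
If $A$, $B$, $W$ are subgroups of a group $G$ and
$[A,B]\leq W\leq\zg$, then $A/C_A(B)$ embeds in $\Hom(B/C_B(A),W)$.
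\end{lem}

\begin{proof}
The commutators $[a,b]$ with $a\in A$ and $b\in B$ are central, so
$[a,b]$ is multiplicative in each variable. Hence
$a\mapsto[a,\,\cdot\,]$ is a homomorphism from $A$ to
$\Hom(B/C_B(A),W)$, and its kernel is $C_A(B)$.
\end{proof}

\begin{lem}\label{triv}
If $G$ is finite, $\zg=1$ and $G'$ is $r$-generated, then
$|G|\leq|G'|^{r+1}$.
\end{lem}

\begin{proof}
Take a subgroup $S$ minimal subject to $G=G'S$. Every maximal subgroup
$M$ of $S$ contains $S\cap G'$, for otherwise $S=M(S\cap G')$ and
$G=G'M$. So all maximal subgroups of $S$ contain $S'$ and are normal,
which makes $S$ nilpotent. The normal subgroup $C_S(G')$ of $S$
satisfies $C_S(G')\cap\ZZ(S)\leq\zg=1$, and is therefore trivial. Thus
$S$ embeds in $\operatorname{Aut}(G')$, whence $|S|\leq|G'|^r$ and
$|G|\leq|G'||S|\leq|G'|^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|G|$. By Lemma~\ref{triv} we may assume that $\zg$
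has a subgroup $L$ of prime order $p$. Let bars denote images in
$G/\zg$, so that $\ol{G'}$ has order $n$ and rank at most $r$. Put
$$Y/L=\ZZ(G/L),\qquad K/L=\ZZ_2(G/L),\qquad U=G'\cap Y.$$
Then $\zg\leq Y$ and $\zzg\leq K$, and
$$[K,G]\leq U,\qquad [U,G]\leq L,\qquad n=|G':U|\,|\ol U|.$$
The derived subgroup of $G/Y$ is isomorphic to $G'/U$, a quotient of
$\ol{G'}$. So the induction hypothesis for $G/L$ gives
$|G:K|\leq|G':U|^{r+1}$, and it remains to show that
\begin{equation}\label{goal}
|K:\zzg|\leq|\ol U|^{r+1}.
\end{equation}
If $\ol U=1$ then $[K,G]\leq\zg$ and $K=\zzg$, so assume that
$\ol U\neq1$.

Let $E=C_G(U)$. As $[U,G]\leq L$, Lemma~\ref{pair} embeds $\ol U$ in
$\Hom(G/E,L)$ and $G/E$ in $\Hom(\ol U,L)$. Consequently $\ol U$ and
$G/E$ are elementary Abelian of the same order $p^k$. Here
$1\leq k\leq r$, since $1\neq\ol U\leq\ol{G'}$.

Let $C=C_K(G')$, which contains $\zzg$. The second centre of $G/L$
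centralizes the derived subgroup of $G/L$, that is, $[K,G']\leq L$. By
Lemma~\ref{pair}, $K/C$ embeds in $\Hom(G'/C_{G'}(K),L)$. The group
$G'/C_{G'}(K)$ is a quotient of $\ol{G'}$ and so is $r$-generated.
Therefore
$$|K:C|\leq p^r.$$

Next, $[E,G,C]\leq[G',C]=1$ and $[G,C,E]\leq[U,E]=1$. The Three
Subgroup Lemma gives $[C,E,G]=1$, so $\ol E$ centralizes $\ol C$. Thus
$\ol G/C_{\ol G}(\ol C)$ is a quotient of $G/E$ and is $k$-generated.
Since $[\ol C,\ol G]\leq\ol U\leq\ZZ(\ol G)$, Lemma~\ref{pair} embeds
$\ol C/\ZZ(\ol G)\cong C/\zzg$ in
$\Hom(\ol G/C_{\ol G}(\ol C),\ol U)$. Therefore
$$|C:\zzg|\leq|\ol U|^k=p^{k^2}.$$

Finally, $k(r+1)-(r+k^2)=(k-1)(r-k)\geq0$. Hence
$$|K:\zzg|\leq p^{r+k^2}\leq p^{k(r+1)}=|\ol U|^{r+1},$$
which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{der}]
The order and the rank of $G'/(G'\cap\zg)$ are at most those of $G'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{capable}]
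Let $H\cong G/\zg$. If $G$ is finite, we apply Theorem~\ref{main},
noting that $H'\cong G'/(G'\cap\zg)$ and $|H:\ZZ(H)|=|G:\zzg|$.

It is well known (see \cite{isa}) that $G$ can always be chosen finite,
and we recall why. Replacing $G$ by the subgroup generated by a
transversal of $\zg$, we may assume that $G$ is finitely generated.
Then so is $\zg$, which therefore has a torsion-free subgroup $F$ of
finite index. By Schur's theorem \cite[10.1.4]{rob}, a group whose
centre has finite index has finite derived subgroup. So $G'\cap F=1$,
and the finite group $G/F$ has centre $\zg/F$ and central quotient $H$.
\end{proof}

\end{document}
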